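# The Vanilla Sequent Calculus is Call-by-Value, Quantitatively

Claude

*Autonomous unpublished manuscript*

**Abstract.** Accattoli showed that cut elimination in the plain, or *vanilla*, sequent calculus for minimal logic and reduction in the value substitution calculus simulate each other. He also showed that typed vanilla terms are strongly normalizing.

We prove that the two calculi are weakly bisimilar, for arbitrary reductions of open untyped terms. Hence the translations preserve and reflect weak and strong normalization, and are fully abstract. We compute the exact lengths of the shortest and longest cut eliminations from call-by-value reductions, obtaining optimal constant overheads, and we show that no isomorphism exists. For typed terms, we sharpen strong normalization to an explicit bound, optimal up to a constant factor in the size.

## 1 Introduction

The correspondence between natural deduction and the λ-calculus is exact: a normalization step is a β-step. Whether reductions terminate, and how long they are, can be read off either side. Correspondences involving the sequent calculus are usually looser. This paper determines how exact the one for call-by-value (CbV) is.

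*The Vanilla λ-Calculus.* Accattoli [1] equips Gentzen's sequent calculus for minimal logic, without stoup or focusing, with proof terms and a single cut elimination rule. He compares this *vanilla λ-calculus* with the *value substitution calculus* (VSC) [3], a CbV calculus in natural deduction style. His central result is that the standard translations $t\mapsto t^{\mathsf S}$ and $s\mapsto s^{\mathsf N}$ are termination-preserving simulations.

*What Simulations Leave Open.* These simulations preserve weak normalization and reflect strong normalization. They do not describe the reductions of a translated term that leave the image of the translation, and the converse implications concern precisely those reductions. The simulations are also quantitatively loose. One cut elimination step is simulated by unboundedly many VSC steps. In the other direction, a final clean-up is bounded only by the size of the normal form, which can be exponential.

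*Ghosts.* We flatten the terms of both calculi into words. All the cuts added by $\cdot^{\mathsf S}$ then become occurrences of one letter, the *ghost*, which stands for a cut against an axiom. Words with ghosts have three kinds of steps: one is seen only by the VSC, one only by cut elimination, and one by both. Comparing the calculi becomes a matter of counting these steps.

*Results.* Write $\ell_{\min}$ for the length of a shortest reduction to normal form, and $\ell_{\max}$ for the length of a longest reduction.

1. *Bisimulation* (Theorems 1 and 2). Both translations are contained in one weak bisimulation, which matches duplications and erasures of abstractions one for one. It preserves and reflects weak normalization, strong normalization, and termination of weak evaluation.
2. *Exact lengths* (Theorem 3). We define an optimized translation $t^{\mathsf O}$, a possibility that [1] mentions but does not pursue. We give each VSC step a cost in $\{0,1,2\}$. Then $\ell_{\min}(t^{\mathsf O})$ and $\ell_{\max}(t^{\mathsf O})$ are *equal* to the least and the greatest cost of reducing $t$.
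3. *Optimal overheads* (Theorem 4). For $\ell\in\{\ell_{\min},\ell_{\max}\}$,
$$\tfrac23\,\ell(t)\le \ell(t^{\mathsf O})\le 2\,\ell(t),\qquad \ell(s)\le\ell(s^{\mathsf N})\le\tfrac32\,\ell(s),$$
and no constant can be improved. A step-for-step isomorphism does not exist (Proposition 5.5).
4. *Typed terms* (Theorem 5). For a proof of size $n$ with cut formulas of order at most $r$, every cut elimination has length at most a tower of $r$ twos topped by $n$. This is optimal up to a constant factor on $n$.

*Where These Results Stand in the Literature.* Three lines of work are close to ours.

1. *Cut elimination versus normalization.* The call-by-name case goes back to Zucker [17] and Pottinger [13]. For CbV, Dyckhoff and Lengrand [7] give simulations and an equational correspondence between the focused calculus LJQ and Moggi's calculus [11]. Espírito Santo and Mendes [8] obtain an isomorphism between fragments of these systems.
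2. *Quantitative comparisons.* Accattoli and Guerrieri [2] prove termination and cost equivalence between the VSC and a sequent calculus with a stoup. They treat weak evaluation, where all normalizing reductions of a term have the same length. This fails under abstractions, which is the main difficulty of Sect. 5. We borrow the use of a *kernel* sub-calculus from them and from Sabry and Wadler [15]. Our words resemble item notation [9], and Lemma 5.2 uses the delaying of steps familiar from maximal strategies [14].
3. *Typed bounds.* Theorem 5 is a vanilla counterpart of the bounds of Schwichtenberg [16] and Beckmann [5] for β-reduction. Its proof combines the classical induction on cut formulas with the memory technique of Nederpelt [12] and Klop [10]; see also [4].

*Proofs.* The longer proofs are in the Appendix.

## 2 The Two Calculi and Their Translations

This section recalls the definitions of [1] and adds one translation.

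*Conventions.* Terms may be open and, until Sect. 6, are untyped. We work up to α-equivalence, keeping bound variables distinct from each other and from free ones. In both calculi, *values* $v$ are variables and abstractions, and rules apply in every context. The size $|t|$ is the number of constructors of $t$. The *depth* of a redex is the number of abstractions enclosing it.

A reduction is *normalizing* if it ends in a normal form. We let $\ell_{\min}(t)$ be the infimum of the lengths of the normalizing reductions from $t$, and $\ell_{\max}(t)$ the supremum of the lengths of all reductions from $t$. They are finite exactly when $t$ is weakly normalizing (WN) and strongly normalizing (SN), respectively. A term is *surface normalizing* if steps of depth 0 lead it to a term without redexes of depth 0. This is termination of weak evaluation.

*The VSC.* Natural terms, substitution contexts, and the two rules are:
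$$t,u::=x\mid\lambda x.t\mid tu\mid[u\to x]t\qquad\qquad L::=\langle\cdot\rangle\mid[u\to x]L$$
$$L\langle\lambda x.t\rangle u\to_{\mathsf{dB}}L\langle[u\to x]t\rangle\qquad\qquad[L\langle v\rangle\to x]t\to_{\mathsf{vs}}L\langle t\{x:=v\}\rangle .$$
The explicit substitution (ES) $[u\to x]t$ binds $x$ in $t$. A term $L\langle v\rangle$ is an *answer*.

*The Vanilla λ-Calculus.* Vanilla terms and left contexts are:
$$s,p,q::=x\mid\lambda x.s\mid[\![p\to x]\!]s\mid[y\rhd p\,|\,x]s$$
$$L::=\langle\cdot\rangle\mid[\![p\to x]\!]L\mid[y\rhd p\,|\,x]L .$$
The last two term constructors bind $x$ in $s$. They are the *cut* and the *subtraction* with *head* $y$, which decorates the left rule for implication. Heads count as variable occurrences. Every vanilla term is uniquely of the form $L\langle v\rangle$, so every cut is a redex for the rule
$$[\![L\langle v\rangle\to x]\!]s\leadsto L\langle s\{x:=v\}\rangle .$$
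Substitution is the usual one, except when an abstraction $v=\lambda a.q$ meets a head:
$$([x\rhd p\,|\,z]s)\{x:=v\}=[\![\,[\![p\{x:=v\}\to a]\!]q\to z]\!]\,(s\{x:=v\}).$$

*Translations.* All translations fix variables and commute with abstraction. With $f,z$ fresh, the standard ones are:
$$([u\to x]t)^{\mathsf S}=[\![u^{\mathsf S}\to x]\!]t^{\mathsf S}\qquad (tu)^{\mathsf S}=[\![t^{\mathsf S}\to f]\!][f\rhd u^{\mathsf S}\,|\,z]z$$
$$([\![p\to x]\!]s)^{\mathsf N}=[p^{\mathsf N}\to x]s^{\mathsf N}\qquad([y\rhd p\,|\,x]s)^{\mathsf N}=[y\,p^{\mathsf N}\to x]s^{\mathsf N}.$$
They extend to contexts by fixing the hole. The simulations of [1] state that $t\to t'$ implies $t^{\mathsf S}\leadsto^+t'^{\mathsf S}$, and that $s\leadsto s'$ implies $s^{\mathsf N}\to_{\mathsf{vs}}\to_{\mathsf{dB}}^*s'^{\mathsf N}$.

Write $p\star_x s$ for the result of firing the root cut of $[\![p\to x]\!]s$. The *optimized translation* is:
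$$(tu)^{\mathsf O}=t^{\mathsf O}\star_f[f\rhd u^{\mathsf O}\,|\,z]z\qquad
([u\to x]t)^{\mathsf O}=\begin{cases}[\![u^{\mathsf O}\to x]\!]t^{\mathsf O}&\text{if $u$ is an answer,}\\ u^{\mathsf O}\star_x t^{\mathsf O}&\text{otherwise.}\end{cases}$$

**Lemma 2.1 (Retraction).** $t^{\mathsf S}$ reduces to $t^{\mathsf O}$ in at most $|t|$ steps, and $(s^{\mathsf N})^{\mathsf O}=s$.

*Proof.* Both claims are by induction. For the first, each clause fires at most one cut. For the second, $p^{\mathsf N}$ is always an answer, and $(y\star_f[f\rhd p\,|\,z]z)\star_x s=[y\rhd p\,|\,x]s$. ∎

## 3 Kernel Terms, Words, and Ghosts

In this section we build the calculus that sits between the two.

*Kernel Terms.* These are the following natural terms:
$$k,l::=v\mid[l\to x]k\mid[v\,l\to x]k\qquad\qquad v::=x\mid\lambda x.k .$$
Every $s^{\mathsf N}$ is a kernel term. The *read-back* $k^\downarrow$ is a vanilla term. It fixes variables, commutes with abstraction, and satisfies:
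$$([l\to x]k)^\downarrow=[\![l^\downarrow\to x]\!]k^\downarrow\qquad([y\,l\to x]k)^\downarrow=[y\rhd l^\downarrow\,|\,x]k^\downarrow$$
$$([(\lambda a.k_0)\,l\to x]k)^\downarrow=[\![\,[\![l^\downarrow\to a]\!]k_0^\downarrow\to x]\!]k^\downarrow .$$

**Lemma 3.1 (Read-back).** Kernel terms are closed under reduction. Moreover:

1. $(s^{\mathsf N})^\downarrow=s$ and $k\to_{\mathsf{dB}}^*(k^\downarrow)^{\mathsf N}$.
2. If $k\to_{\mathsf{dB}}k'$ then $k^\downarrow=k'^\downarrow$. If $k\to_{\mathsf{vs}}k'$ then $k^\downarrow\leadsto k'^\downarrow$.
3. Every step $k^\downarrow\leadsto s'$ arises from a reduction $k\to_{\mathsf{dB}}^{\le1}\to_{\mathsf{vs}}k'$ with $k'^\downarrow=s'$.
4. $k$ is normal if and only if $k^\downarrow$ is cut-free.

*Proof.* Kernel terms are answers and applications are not. So the $\mathsf{vs}$-redexes are the ESs $[l\to x]k$, and the $\mathsf{dB}$-redexes are the applications $(\lambda a.k_0)l$. Closure follows by inspecting the contracta, and Point 1 is a direct induction.

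A $\mathsf{dB}$-step replaces $[(\lambda a.k_0)l\to x]k$ with $[[l\to a]k_0\to x]k$, which has the same read-back. For $\mathsf{vs}$-steps, note that $L\langle k\rangle^\downarrow=L^\downarrow\langle k^\downarrow\rangle$ for a left context $L^\downarrow$. Also $(k\{x:=v\})^\downarrow=k^\downarrow\{x:=v^\downarrow\}$, by induction on $k$. The only non-trivial case is $[x\,l\to z]k'$ with $v$ an abstraction, where the last clause of the read-back matches the special clause of substitution. This proves Point 2.

Each cut of $k^\downarrow$ either comes from a $\mathsf{vs}$-redex or is one of the two cuts coming from a $\mathsf{dB}$-redex. Contracting that $\mathsf{dB}$-redex turns the second case into the first. This proves Points 3 and 4. ∎

*Words.* Words and their values are:
$$W::=V\mid W\,@(W')\mid W\,[x]\,V\qquad\qquad V::=x\mid\lambda_x(W).$$
A word is thus a sequence of *letters* of three *kinds*: values, arguments $@(W')$, and binders $[x]$. Its values are its first letter and the letters that follow a binder. The *components* of a word are the word itself and all the words nested in its letters. A binder binds its variable in the rest of its component. Depth counts enclosing abstractions, as for terms.

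There are two rules, which apply in any component:
$$\lambda_x(U)\,@(S)\to_{\mathsf m}S\,[x]\,U\qquad\qquad V\,[x]\,T\to_{\mathsf e}T\{x:=V\}.$$
Here $T$ is the whole rest of the component, and the variable convention prevents captures. A redex is therefore a pair of adjacent letters. Natural terms are *flattened* as follows:
$$\lfloor x\rfloor=x,\quad\lfloor\lambda x.t\rfloor=\lambda_x(\lfloor t\rfloor),\quad\lfloor tu\rfloor=\lfloor t\rfloor\,@(\lfloor u\rfloor),\quad\lfloor[u\to x]t\rfloor=\lfloor u\rfloor\,[x]\,\lfloor t\rfloor .$$

**Lemma 3.2 (Flattening).** The $\mathsf{dB}$- and $\mathsf{vs}$-redexes of $t$ are in depth-preserving bijection with the $\mathsf m$- and $\mathsf e$-redexes of $\lfloor t\rfloor$, respectively. If $t\to t'$, then contracting the corresponding redex of $\lfloor t\rfloor$ gives $\lfloor t'\rfloor$.

*Proof.* Applications correspond to arguments, and ESs to binders. The letter of a sub-term $t_0u$ or $[t_0\to x]u$ is preceded by the last letter of $\lfloor t_0\rfloor$. That letter is a value exactly when $t_0=L\langle v\rangle$. In that case $\lfloor t_0\rfloor=\lfloor L\rfloor\lfloor v\rfloor$, where $\lfloor L\rfloor$ has the form $\lfloor u_1\rfloor[x_1]\cdots\lfloor u_n\rfloor[x_n]$. This gives the bijection.

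The contracta of $L\langle\lambda x.t_1\rangle u$ and $[L\langle v\rangle\to x]u$ flatten to $\lfloor L\rfloor\lfloor u\rfloor[x]\lfloor t_1\rfloor$ and $\lfloor L\rfloor(\lfloor u\rfloor\{x:=\lfloor v\rfloor\})$. These are the results of the word rules, because in the second case $x$ does not occur to the right of $\lfloor u\rfloor$. ∎

*Ghosts.* We add a fourth kind of letter, the *ghost* $\iota$, via the production $W::=W\,\iota$. A word of the extended grammar is *padded* if, in every component, each argument is immediately followed by a binder or a ghost. Padded words $P,Q$ are closed under $\to_{\mathsf m}$ and $\to_{\mathsf e}$. They have a third rule: $P\to_{\mathsf g}P'$ if $P'$ is obtained by deleting one ghost and is still padded.

Let $P^-$ be $P$ with all ghosts deleted. Let $P^+$ be $P$ with each ghost replaced by $[z]\,z$, for a fresh $z$.

**Lemma 3.3 (Expanding and deleting ghosts).** The following correspondences hold and preserve depth.

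1. An $\mathsf m$-step $P\to P'$ induces $P^+\to_{\mathsf m}P'^+$. An $\mathsf e$- or $\mathsf g$-step induces $P^+\to_{\mathsf e}P'^+$. Every step of $P^+$ arises in this way.
2. For $a\in\{\mathsf m,\mathsf e\}$, a step $P\to_aP'$ induces $P^-\to_aP'^-$, while $\mathsf g$-steps leave $P^-$ unchanged. Every $a$-step of $P^-$ arises from a reduction $P\to_{\mathsf g}^*\to_aP'$.

*Proof.* 1. The words $P$ and $P^+$ have the same $\mathsf m$-redexes. The $\mathsf e$-redexes of $P^+$ come from the adjacent pairs $V[x]$, $V\iota$, $\iota[x]$, and $\iota\iota$ of $P$. The first is an $\mathsf e$-redex of $P$. Contracting any of the others deletes a ghost, since
$$V\,[z]\,z\to_{\mathsf e}V\qquad\text{and}\qquad[z]\,z\,[x]\,T\to_{\mathsf e}[z]\,T\{x:=z\}=_\alpha[x]\,T .$$
Conversely, a ghost can be deleted exactly when it belongs to one of these three pairs.

2. The first two claims are immediate. The two letters of a redex of $P^-$ are separated in $P$ only by ghosts. These follow a value, so they can be deleted. ∎

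*Two Counters.* A ghost is *needed* if it immediately follows an argument that is not followed by a binder in $P^-$. Otherwise it is *spare*. Let $d(P)$ be the number of spare ghosts of $P$, and $c(P)$ the number of $\mathsf e$-redexes of $P^-$. Put $\kappa=c+d$. We call $P$ *tight* if $d(P)=0$.

Both $c$ and $d$ are sums, over the components, of numbers that depend only on the sequence of kinds of the letters.

**Lemma 3.4 (Counting).**

1. $P$ has a $\mathsf g$-step if and only if it is not tight. Such a step lowers $d$ by one and keeps $c$.
2. An $\mathsf e$-step that substitutes $V$ for $n$ occurrences adds $(n-1)c(V)-1$ to $c$, and $(n-1)d(V)$ to $d$.
3. An $\mathsf m$-step adds $2-\omega$ to $c$ and $\omega$ to $d$, for some $\omega\in\{0,1,2\}$, called its *weight*.

*Proof.* 1. A spare ghost belongs to a pair $V\iota$, $\iota[x]$, or $\iota\iota$, so it can be deleted. The number of needed ghosts depends only on $P^-$, so every $\mathsf g$-step lowers $d$ by one.

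2. The factor $V[x]$ is preceded by a binder or by nothing, and is followed by a value. Removing it removes one $\mathsf e$-redex and the components inside $V$, and affects no other count. The substitution keeps the kinds of letters and adds $n$ copies of those components.

3. In $P^-$, every binder follows a value or an argument. Hence $\kappa=\#\text{binders}+\#\text{ghosts}-\#\text{arguments}$, and an $\mathsf m$-step adds 2 to $\kappa$. In $P^-$ the step destroys no $\mathsf e$-redex. It can create one at the last letter of $S$ and one at the last letter of $U$. ∎

## 4 The Bisimulation

We now connect the two calculi through padded words.

**Definition (Links).** A *link* is a triple $(t,P,s)$ of a natural term, a padded word, and a vanilla term such that, for some kernel term $k$ called the *witness*,
$$P^-=\lfloor t\rfloor,\qquad P^+=\lfloor k\rfloor,\qquad k^\downarrow=s .$$
We write $t\bowtie s$ if there is such a link.

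**Lemma 4.1 (Translations are linked).**

1. $t\bowtie t^{\mathsf S}$, and $(s^{\mathsf N},\lfloor s^{\mathsf N}\rfloor,s)$ is a link.
2. If $t\bowtie s$, then $C\langle t\rangle\bowtie C^{\mathsf S}\langle s\rangle$ for every natural context $C$, and $D^{\mathsf N}\langle t\rangle\bowtie D\langle s\rangle$ for every vanilla context $D$.
3. There is a link $(t,P,t^{\mathsf O})$ with $P$ tight.

*Proof.* The triple $(x,x,x)$ is a link. If $(t,P,s)$ and $(u,Q,p)$ are links with witnesses $k$ and $l$, then each row below is a link followed by its witness:
$$\begin{array}{llll}
\lambda x.t&\lambda_x(P)&\lambda x.s&\lambda x.k\\
{[u\to x]t}&Q\,[x]\,P&[\![p\to x]\!]s&[l\to x]k\\
{[yu\to x]t}\quad&y\,@(Q)\,[x]\,P\quad&[y\rhd p\,|\,x]s&[y\,l\to x]k\\
tu&P\,\iota\,@(Q)\,\iota&[\![s\to f]\!][f\rhd p\,|\,z]z\quad&[k\to f][f\,l\to z]z
\end{array}$$
Points 1 and 2 follow by induction.

Point 3 is by induction on $t$, so let $P$ and $Q$ be tight. In the last row, contract the root redex of the witness. This fires the root cut and deletes the first displayed ghost, leaving the tight word $P\,@(Q)\,\iota$. In the second row, $Q[x]P$ is tight if $u$ is an answer. Otherwise $Q$ ends with a ghost, which is the only spare ghost of $Q[x]P$. Contracting the root redex of the witness deletes it and fires the root cut. ∎

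**Proposition 4.2 (Projection and lifting).** Let $(t,P,s)$ be a link.

1. Every step $P\to_aP'$ *projects* to a link $(t',P',s')$, where:
   - if $a=\mathsf m$, then $t\to_{\mathsf{dB}}t'$ and $s=s'$;
   - if $a=\mathsf e$, then $t\to_{\mathsf{vs}}t'$ and $s\leadsto s'$;
   - if $a=\mathsf g$, then $t=t'$ and $s\leadsto s'$.
2. Every step of $t$ is the projection of some $\mathsf g$-steps followed by one $\mathsf m$- or $\mathsf e$-step.
3. Every step of $s$ is the projection of at most one $\mathsf m$-step followed by one $\mathsf e$- or $\mathsf g$-step.
4. $P$ is normal if and only if $s$ is cut-free, if and only if $P$ is tight and $t$ is normal.

*Proof.* On the side of $t$, compose Lemmas 3.3.2 and 3.2. On the side of $s$, compose Lemmas 3.3.1, 3.2, and 3.1. The last equivalence follows from Points 1 and 2 and Lemma 3.4.1. ∎

*Visible Steps.* A $\mathsf{vs}$-step or a cut elimination step is *visible*, with label $n$, if it substitutes an abstraction for a variable with $n\ne1$ occurrences. All other steps are *silent*. In both calculi, silent steps decrease the size.

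**Theorem 1 (Bisimulation).** The relation $\bowtie$ contains all pairs $(t,t^{\mathsf S})$, $(t,t^{\mathsf O})$, and $(s^{\mathsf N},s)$. If $t\bowtie s$, then:

1. if $t\to t'$, then $s\leadsto^*s'$ for some $s'$ with $t'\bowtie s'$;
2. if $s\leadsto s'$, then $t$ reduces in at most two steps to some $t'$ with $t'\bowtie s'$.

In both cases the two reductions have the same visible labels.

*Proof.* By Lemma 4.1 and Proposition 4.2, only the labels remain to be checked. Flattening, read-back, and the maps $P\mapsto P^\pm$ preserve the number of occurrences of the variable of an $\mathsf e$-redex. They also preserve whether its value is an abstraction. So the two projections of an $\mathsf e$-step are both silent or have the same label. A $\mathsf{dB}$-step is silent. The projection of a $\mathsf g$-step is silent too, because it substitutes either a variable or for a single occurrence. ∎

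**Theorem 2 (Termination equivalence).** Let $(t,P,s)$ be a link. Each of the properties WN, SN, and surface normalization holds for all of $t,P,s$ or for none.

*Proof.* *SN.* Infinite reductions of $t$ or $s$ lift to $P$. Conversely, projection on $t$ loses only $\mathsf g$-steps, and projection on $s$ loses only $\mathsf m$-steps. Each of these rules terminates on its own, since it lowers the number of ghosts or of arguments.

*WN.* Project and lift normalizing reductions, using Proposition 4.2.4. After lifting from $t$, finish by deleting the spare ghosts.

*Surface normalization.* Between $t$ and $P$, projection and lifting preserve depth, so the argument for WN applies at depth 0. For $s$, let $k$ be the witness. Read-back never increases depth. If $k$ has no $\mathsf{dB}$-redex of depth 0, then every cut of depth 0 in $s$ comes from a $\mathsf{vs}$-redex of depth 0. So $P$ has a step of depth 0 if and only if $s$ has one. Steps of depth 0 project to steps of depth 0. A step of $s$ of depth 0 lifts at depth 0, once the $\mathsf m$-steps of depth 0 have been exhausted. ∎

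*Consequences.* Fix one of the three properties of Theorem 2. In either calculus, write $t\lesssim t'$ if, for every context $C$, the property for $C\langle t\rangle$ implies the property for $C\langle t'\rangle$.

**Corollary 4.3.**

1. *Full abstraction.* If $t\bowtie s$ and $t'\bowtie s'$, then $t\lesssim t'$ if and only if $s\lesssim s'$.
2. *Confluence.* The vanilla λ-calculus is confluent.
3. *Preservation of β-strong normalization.* If an ordinary λ-term $t$ is SN for β, then $t^{\mathsf S}$ and $t^{\mathsf O}$ are SN.

*Proof.* 1. Combine Lemma 4.1.2 with Theorem 2.

2. By Lemma 3.1, two reductions from $s$ lift to reductions from $s^{\mathsf N}$. The VSC is confluent [3], so these can be joined. The joining reductions stay in the kernel and can be read back.

3. David [6] proves that a β-SN term remains SN when β is extended with the rules $(\lambda x.M)NR\to(\lambda x.MR)N$ and $M((\lambda x.N)R)\to(\lambda x.MN)R$. Read $[u\to x]t_0$ as $(\lambda x.t_0)u$. A $\mathsf{dB}$-step becomes zero or more steps of the first rule. A $\mathsf{vs}$-step becomes steps of the second rule followed by a β-step. Since $\to_{\mathsf{dB}}$ terminates, $t$ is SN in the VSC, and Theorem 2 applies. ∎

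## 5 Counting Cut Elimination Steps

A $\mathsf{dB}$-redex stands for two cuts. Each of them either becomes a $\mathsf{vs}$-redex or stays invisible to the VSC. We charge the invisible ones to the $\mathsf{dB}$-step.

**Definition (Cost).** A $\mathsf{vs}$-step costs 1. A $\mathsf{dB}$-step costs 2 minus the increase in the number of $\mathsf{vs}$-redexes. The cost of a reduction is the sum of the costs of its steps. We define $\mathrm{cost}_{\min}(t)$ and $\mathrm{cost}_{\max}(t)$ like $\ell_{\min}(t)$ and $\ell_{\max}(t)$, with cost in place of length.

For a reduction $\rho$ of padded words, let $|\rho|_a$ be its number of $a$-steps and $\omega(\rho)$ the total weight of its $\mathsf m$-steps. By Proposition 4.2 and Lemma 3.4:

- its vanilla projection has length $\|\rho\|:=|\rho|_{\mathsf e}+|\rho|_{\mathsf g}$;
- its natural projection has length $|\rho|_{\mathsf e}+|\rho|_{\mathsf m}$ and cost $|\rho|_{\mathsf e}+\omega(\rho)$.

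The numbers $\omega(\rho)$ and $|\rho|_{\mathsf g}$ can be far apart, because spare ghosts under an abstraction may be erased or duplicated. The next two lemmas show that shortest reductions can avoid erasing them and that longest reductions can avoid duplicating them. A third lemma bounds the number of $\mathsf m$-steps. All three are proved in Appendix A.

**Lemma 5.1 (Pruning).** For every normalizing reduction $\rho$ from $P$, there is a normalizing reduction $\rho'$ from $P$ with $\omega(\rho')\le|\rho'|_{\mathsf g}$ and $2|\rho'|_{\mathsf m}\le\|\rho'\|\le\|\rho\|$.

**Lemma 5.2 (Sorting).** If $P$ is tight and SN, then some reduction $\rho$ from $P$ maximizes $\|\rho\|$ and satisfies $|\rho|_{\mathsf g}\le\omega(\rho)$.

**Lemma 5.3 (Saturation).** For every reduction $\rho$ from $P$, there is a reduction $\rho'$ from $P$ with $\|\rho'\|\ge\kappa(P)+2|\rho|_{\mathsf m}$.

**Theorem 3 (Exact lengths).** For every natural term $t$,
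$$\ell_{\min}(t^{\mathsf O})=\mathrm{cost}_{\min}(t)\qquad\text{and}\qquad\ell_{\max}(t^{\mathsf O})=\mathrm{cost}_{\max}(t).$$

*Proof.* Take a link $(t,P,t^{\mathsf O})$ with $P$ tight. From a tight word, a natural step lifts to a single step. An $\mathsf e$-step keeps the word tight. After an $\mathsf m$-step of weight $\omega$, exactly $\omega$ $\mathsf g$-steps restore tightness. So a reduction of $t$ of cost $n$ yields a reduction of $t^{\mathsf O}$ of length $n$, which is normalizing if the first one is. Therefore $\ell_{\min}(t^{\mathsf O})\le\mathrm{cost}_{\min}(t)$ and $\ell_{\max}(t^{\mathsf O})\ge\mathrm{cost}_{\max}(t)$.

Now let $t\bowtie s$. Lift a normalizing reduction of $s$ of length $n$, and apply Lemma 5.1. The natural projection of the result is normalizing. Its cost is at most $\|\rho'\|\le n$, and its length is at most $n+n/2$. Hence
$$t\bowtie s\quad\Longrightarrow\quad\mathrm{cost}_{\min}(t)\le\ell_{\min}(s)\ \text{ and }\ \ell_{\min}(t)\le\tfrac32\,\ell_{\min}(s).\tag{1}$$
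This gives the first equality.

If $t$ is not SN, then $\mathrm{cost}_{\max}(t)=\infty$, because $\to_{\mathsf{dB}}$ terminates. Otherwise $P$ is SN, and Lemma 5.2 gives $\rho$ with
$$\ell_{\max}(t^{\mathsf O})=\|\rho\|\le|\rho|_{\mathsf e}+\omega(\rho)\le\mathrm{cost}_{\max}(t).$$
This gives the second equality. ∎

**Theorem 4 (Optimal overheads).** Let $\ell\in\{\ell_{\min},\ell_{\max}\}$. For all natural $t$ and vanilla $s$,
$$\tfrac23\,\ell(t)\le \ell(t^{\mathsf O})\le 2\,\ell(t)\qquad\text{and}\qquad\ell(s)\le\ell(s^{\mathsf N})\le\tfrac32\,\ell(s).$$
None of the four constants can be improved, even allowing an additive constant.

*Proof.* Steps cost at most 2, so Theorem 3 gives $\ell(t^{\mathsf O})\le2\ell(t)$. On kernel terms, $\mathsf{dB}$-steps cost 0. Since $(s^{\mathsf N})^{\mathsf O}=s$, Theorem 3 also gives $\ell(s)\le\ell(s^{\mathsf N})$.

For the other two bounds, we show that $t\bowtie s$ implies $\ell(t)\le\frac32\ell(s)$. For $\ell_{\min}$ this is (1). For $\ell_{\max}$, lift a reduction of $t$ to $\rho$. Then $|\rho|_{\mathsf e}\le\ell_{\max}(s)$ by projection, and $2|\rho|_{\mathsf m}\le\ell_{\max}(s)$ by Lemma 5.3.

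For optimality, let $I=\lambda a.a$. In the following examples no redex is ever duplicated or erased, and $\ell_{\min}=\ell_{\max}$.

- Let $u_0=zz$ and $u_{n+1}=(\lambda x.yx)u_n$. Then $u_n$ takes $n$ steps, each of cost 2.
- The term $[Ix_0\to x_1]\cdots[Ix_{n-1}\to x_n]x_n$ takes $3n$ steps, of total cost $2n$.
- For $s=[\![I\to f]\!][f\rhd x_0\,|\,x_1]\cdots[f\rhd x_{n-1}\,|\,x_n]x_n$, we have $\ell(s)=2n+1$ and $\ell(s^{\mathsf N})=3n+1$.
- If $s$ consists of variables and $n$ cuts, then $\ell(s)=\ell(s^{\mathsf N})=n$. ∎

*The Standard Translation.* It is efficient for shortest reductions. For longest reductions the optimization is necessary.

**Proposition 5.4.** We have $\mathrm{cost}_{\min}(t)\le\ell_{\min}(t^{\mathsf S})\le\mathrm{cost}_{\min}(t)+|t|$. For every $n\ge1$, there is $t_n$ of size $O(n)$ with $\ell_{\max}(t_n)=n$ and $\ell_{\max}(t_n^{\mathsf S})\ge2^n$.

*Proof.* The bounds follow from (1), Lemma 2.1, and Theorem 3.

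Let $v_i=\lambda z.y\,x_i\,x_i$ and $t_n=[v_0\to x_1]\cdots[v_{n-1}\to x_n]x_n$. The only possible steps fire the $n$ ESs, once each. In the word linking $t_n$ to $t_n^{\mathsf S}$, the body of each $v_i$ has two spare ghosts. After the $n$ $\mathsf e$-steps there are $2^n-1$ such bodies, so $2(2^n-1)\ge 2^n$ $\mathsf g$-steps can follow. ∎

*No Isomorphism.* One might hope that some other translation matches steps one for one. The next result, proved in Appendix A, excludes this. Let $\delta=\lambda x.xx$. In the VSC, each of $\delta\delta$ and $[\delta\to x](xx)$ is the only one-step reduct of the other.

**Proposition 5.5.** There are no two distinct vanilla terms each of which is the only one-step reduct of the other. Hence no bijection between natural and vanilla terms preserves and reflects one-step reduction.

## 6 Strong Normalization, with a Bound

This section concerns typed terms. Formulas are $A,B::=X\mid A\Rightarrow B$, and the typing rules are:
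$$\frac{}{\Gamma,x{:}A\vdash x:A}\qquad\frac{\Gamma,x{:}A\vdash s:B}{\Gamma\vdash\lambda x.s:A\Rightarrow B}\qquad\frac{\Gamma\vdash p:A\quad\Gamma,x{:}A\vdash s:B}{\Gamma\vdash[\![p\to x]\!]s:B}$$
$$\frac{\Gamma\vdash p:A\qquad\Gamma,x{:}B\vdash s:B'\qquad (y{:}A\Rightarrow B)\in\Gamma}{\Gamma\vdash[y\rhd p\,|\,x]s:B'}$$
Typing is preserved by reduction [1]. The *order* of a formula is given by $\mathrm{ord}(X)=0$ and $\mathrm{ord}(A\Rightarrow B)=\max(\mathrm{ord}(A)+1,\mathrm{ord}(B))$. The order of a cut is that of its cut formula. Let $2_0(n)=n$ and $2_{r+1}(n)=2^{2_r(n)}$.

In [1], typed terms are shown to be SN by reducibility, without a bound. The following theorem is proved in Appendix B, independently of that result.

**Theorem 5 (Length of typed cut elimination).**

1. If $s$ is typable with cuts of order at most $r$, then $\ell_{\max}(s)\le2_r(|s|)$.
2. For all $r,n\ge1$, there is such a term $s$ with $|s|\le7n+10r$ and $\ell_{\max}(s)\ge2_r(n)$.

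## 7 Conclusions

Vanilla cut elimination and CbV reduction perform the same duplications and erasures of abstractions, and they terminate on the same terms. Their shortest and longest reductions agree exactly once $\mathsf{dB}$-steps are suitably weighted. The two calculi are nevertheless not isomorphic.

*Future Work.* The constants of Theorem 4 are optimal for the translations studied here. We do not know whether another compositional translation does better. Disjunction is also open: its left rule branches, so proofs no longer flatten into words.

## A Proofs for Sect. 5 (Counting Cut Elimination Steps)

An $\mathsf e$-step is *erasing* if its variable has no occurrences.

**Proof of Lemma 5.1 (Pruning).** Add a constant value $\bot$ to padded words, counted like a variable by $c$ and $d$. Say that $H$ is a *prefix* of $Q$, written $H\sqsubseteq Q$, if $H$ is obtained by replacing some value letters of $Q$ with $\bot$.

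Prefixes $V_1,\dots,V_j$ of one value have a least upper bound $V_0$, which is $\bot$ if $j=0$. Every component inside $V_0$ appears in some $V_i$, at the same position and with the same kinds of letters. Hence
$$c(V_0)\le\textstyle\sum_{i=1}^jc(V_i)\qquad\text{and}\qquad d(V_0)\le\sum_{i=1}^jd(V_i).\tag{2}$$

We prove by induction on $\rho$ that there are a prefix $H\sqsubseteq P$ and numbers $m,e,g,w$ such that:

- (i) every $\bot$-free $Q\sqsupseteq H$ has a normalizing reduction of total weight $w$, with $m$, $e$, and $g$ steps of the three rules;
- (ii) $d(H)+w\le g$ and $\kappa(H)+2m\le e+g\le\|\rho\|$.

The lemma is the case $Q=P$.

If $\rho$ is empty, then $P$ is normal, so $\kappa(P)=0$. Take $H=P$ and all numbers equal to 0.

Otherwise, let $P\to P_1$ be the first step, and let $H_1\sqsubseteq P_1$ be given by the induction hypothesis. If the step happens inside an abstraction that $H_1$ replaces with $\bot$, then $H_1\sqsubseteq P$ and we keep all the data. If not, the rewritten component is present in $H_1$, and we obtain $H\sqsubseteq P$ by undoing the step there.

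- *A $\mathsf g$-step.* Reinsert the ghost. This adds one to $d$ and to $\kappa$. Increase $g$ by one.
- *An $\mathsf m$-step of weight $\omega$.* Replace the prefix $S_0[x]U_0$ of the contractum with $\lambda_x(U_0)\,@(S_0)$. This lowers $d$ by $\omega$ and $\kappa$ by 2. Increase $m$ by one and $w$ by $\omega$.
- *An $\mathsf e$-step $V[x]T\to T\{x:=V\}$.* Here $H_1$ contains a prefix $T_1$ of $T\{x:=V\}$. Those positions of $x$ in $T$ that are present in $T_1$ hold prefixes $V_1,\dots,V_j$ of $V$. Let $V_0$ be their least upper bound, and let $T_0$ be $T_1$ with $x$ put back at these positions. Replace $T_1$ with $V_0[x]T_0$. By (2), $d(H)\le d(H_1)$ and $\kappa(H)\le\kappa(H_1)+1$. Increase $e$ by one.

In each case (ii) is preserved. For (i), every $Q\sqsupseteq H$ can perform the undone step, with the same weight in the case of an $\mathsf m$-step, and the result extends $H_1$. In the last case this uses $T_1\sqsubseteq T_0\{x:=V_0\}$ and the monotonicity of substitution. ∎

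**Proof of Lemma 5.2 (Sorting).** The *rank* of a step is $\infty$ if the step is erasing, and its depth otherwise.

*Swapping.* Consider consecutive steps $Q\xrightarrow{a}Q'\xrightarrow{b}Q''$, where $a$ has greater rank than $b$. In particular $b$ is not erasing. We claim that $Q$ also reaches $Q''$ by one step with the rule and rank of $b$, followed by at least one step with the rule of $a$.

- Suppose that $a$ is not erasing, and let $h$ be the depth of $b$. Then $a$ rewrites the body of an abstraction letter of depth $h$, without changing its free variables. So the redex of $b$ is already in $Q$, with the same rank. Contracting it first leaves at least one copy of that body, possibly instantiated by a substitution or spliced into the enclosing component. Performing $a$ in every copy gives $Q''$.
- Suppose that $a$ is erasing. It deletes a factor $V[x]$, and the only adjacency it can create is a binder followed by a value. So the redex of $b$ is already in $Q$, outside that factor, at the same depth and still not erasing. Contracting it first leaves at least one instance of the factor, and each instance is still erasing. Deleting them all gives $Q''$.

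*An extremal reduction.* By König's lemma there are finitely many reductions from $P$. Among those maximizing $\|\cdot\|$, choose $\rho$ with the lexicographically least sequence of ranks. A swap does not decrease $\|\cdot\|$ and lowers that sequence. So the ranks along $\rho$ are non-decreasing.

We claim that, just before and just after a step of $\rho$ of finite rank $h$, all spare ghosts have depth at most $h$. Initially there are none, and ranks do not decrease, so it suffices to show that the step preserves the property. An $\mathsf m$- or $\mathsf g$-step increases no depth, and changes the status of ghosts only at depth $h$. For an $\mathsf e$-step, the inside of the substituted value $V$ has depth greater than $h$. Hence $d(V)=0$, and the spare ghosts are unchanged.

So the $\mathsf e$-steps of finite rank keep $d$. By Lemma 3.4, after the steps of finite rank we have $0\le d=\omega(\rho)-|\rho|_{\mathsf g}$, since all remaining steps are $\mathsf e$-steps. ∎

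**Proof of Lemma 5.3 (Saturation).** Every padded word $Q$ has a reduction made of $\kappa(Q)$ steps of rules $\mathsf g$ and $\mathsf e$. Indeed, first delete the spare ghosts. Then repeatedly contract an $\mathsf e$-redex of maximal depth. By Lemma 3.4.2, this keeps the word tight and lowers $c$ by exactly one.

We proceed by induction on $\rho$. The observation above settles the empty case. Otherwise, let $P\to P_1$ be the first step, and let $\rho_1'$ be given by the induction hypothesis for the rest of $\rho$.

- For an $\mathsf m$-step, $\kappa(P_1)=\kappa(P)+2$. Prefix the step to $\rho_1'$.
- For a $\mathsf g$-step or a non-erasing $\mathsf e$-step, $\kappa(P_1)\ge\kappa(P)-1$. Prefix the step to $\rho_1'$, which adds one to $\|\cdot\|$.
- For a step erasing $V$, $\kappa(P_1)=\kappa(P)-1-\kappa(V)$. Perform $\kappa(V)$ steps inside $V$ as above, erase the result, and continue with $\rho_1'$. ∎

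**Proof of Proposition 5.5.** Suppose that $s\ne s'$ form such a pair, with $|s|+|s'|$ minimal. If one of them has no cut of depth 0, then they differ only in the body of one abstraction, and the two bodies form a smaller such pair. So both have a cut of depth 0.

A step of depth 0 changes the number of cuts of depth 0, because it removes one and adds either none or at least two. A deeper step keeps that number. All steps from $s$ lead to $s'$ and conversely, so all cuts of $s$ and $s'$ have depth 0.

For a cut whose value is an abstraction, let $h$ be the number of subtractions headed by its variable. For other cuts let $h=0$. Since values are cut-free here, firing a cut changes the number of cuts by $2h-1$. The changes in the two directions cancel. So we may assume that all cuts of $s$ have $h=1$ and all cuts of $s'$ have $h=0$.

Firing a cut with $h=1$ erases nothing, so a second cut of $s$ would survive in $s'$ with $h\ge1$. Thus $s$ has one cut, and $s'$ has exactly two, in a sub-term $[\![\,[\![p\to a]\!]q\to z]\!]q'$.

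Let $N(\cdot)$ count the subtractions of depth 0. The step $s'\leadsto s$ keeps $N$, while $s\leadsto s'$ adds $N(q)-1$ to it. Hence $N(q)=1$. Firing the outer cut of $s'$ leaves one cut, whose left sub-term is $p$. Firing the inner cut leaves one cut, whose left sub-term has $N(p)+1$ subtractions of depth 0. So $s'$ has two different reducts, a contradiction. ∎

## B Proofs for Sect. 6 (Strong Normalization, with a Bound)

*Memory.* Fix a typing derivation, so that every variable has a type. Reserve a fresh variable $\mu$. It is never bound, and each of its occurrences may have any type $A\Rightarrow X$. The *memory rule* fires a cut but keeps its value:
$$[\![L\langle v\rangle\to x]\!]q\ \leadsto_\mu\ L\langle[\mu\rhd v\,|\,z]\,(q\{x:=v\})\rangle\qquad(z\text{ fresh}).$$
Like $\leadsto$, it preserves typing.

The simultaneous substitution $s\sigma$ of values for variables is defined by the same clauses as the unary one. If $x$ is neither in the domain of $\sigma$ nor free in its values, an induction on $q$ gives $(q\sigma)\{x:=v\}=q(\sigma,x:=v)$.

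**Lemma B.1 (One round).** Let $r,M\ge1$, and let the cuts of $s$ have order at most $r$. Let $\sigma$ map some variables of order $r$ to values of the same type, of size at most $M$, whose cuts have order less than $r$. Then $s\sigma\leadsto_\mu^*s'$ for some $s'$ whose cuts have order less than $r$, with $|s'|\le M2^{|s|}$.

*Proof.* By induction on $s$. Variables and abstractions are immediate. Otherwise $s$ is $[\![p\to x]\!]q$ or $[y\rhd p\,|\,x]q$. Let $i=|p|\ge1$ and $j=|q|\ge1$, so that $|s|=i+j+1$. By induction, $p\sigma\leadsto^*_\mu p'$ with $|p'|\le M2^i$.

- *A cut of order less than $r$, or a subtraction with $y\sigma$ a variable.* Reduce $q\sigma$ by induction. The resulting size is at most $1+M2^i+M2^j$.
- *A cut of order $r$.* Write $p'=L\langle v\rangle$ and fire the cut, obtaining $L\langle[\mu\rhd v\,|\,z]\,q(\sigma,x:=v)\rangle$. Apply the induction hypothesis to $q$, with $M2^i$ in place of $M$. The resulting size is at most $M2^i+1+M2^{i+j}$.
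- *A subtraction with $y\sigma=\lambda a.L\langle v\rangle$.* Then $s\sigma$ reduces to $[\![\,[\![p'\to a]\!]L\langle v\rangle\to x]\!](q\sigma)$. The type $A\Rightarrow B$ of $y$ has order $r$. So the inner cut has order less than $r$, and $\mathrm{ord}(B)\le r$. If $\mathrm{ord}(B)<r$, reduce $q\sigma$ by induction. Otherwise, fire the outer cut and reduce $q(\sigma,x:=v)$ by induction, noting that $|v|\le M$. In both cases the resulting size is at most $2+M2^i+(M-1)+M2^j$.

All three bounds are at most $M2^{i+j+1}$. ∎

**Lemma B.2 (Memory bounds all reductions).** If $s\leadsto_\mu^*s^\circ$ with $s^\circ$ cut-free, then $\ell_{\max}(s)\le|s^\circ|$.

*Proof.* On words, let $\to_\mu$ be the union of $\to_{\mathsf m}$ and the rule
$$V\,[x]\,T\ \to\ \mu\,@(V)\,[z]\,T\{x:=V\}\qquad(z\text{ fresh}).$$
A step $p\leadsto_\mu p'$ gives $\lfloor p^{\mathsf N}\rfloor\to_\mu^+\lfloor p'^{\mathsf N}\rfloor$. Indeed, the new rule produces the flattening of a kernel term with read-back $p'$, and Lemmas 3.1.1 and 3.2 supply the remaining $\mathsf m$-steps. So $W_0=\lfloor s^{\mathsf N}\rfloor$ reduces to the normal word $W^\circ=\lfloor(s^\circ)^{\mathsf N}\rfloor$.

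The relation $\to_\mu$ is locally confluent. Distinct redexes are disjoint pairs of letters, and contracting one leaves instances of the other. Contracting all these instances closes the diagram, by the usual commutation of substitutions. Moreover, every step increases the measure $\nu=\#\text{binders}+\#\text{occurrences of }\mu$.

We now use the argument of Nederpelt and Klop: if $W\to_\mu^*W^\circ$, then every reduct of $W$ reduces to $W^\circ$. The proof is by induction on $\nu(W^\circ)-\nu(W)$, and the case $W=W^\circ$ is trivial. Let $W\to_\mu W_1\to_\mu^*W^\circ$ and $W\to_\mu W_2$. The words $W_1$ and $W_2$ have a common reduct, which reduces to $W^\circ$ by the induction hypothesis for $W_1$. So $W_2\to_\mu^*W^\circ$, and the induction hypothesis applies to $W_2$.

A reduction of $s$ of length $n$ lifts to a reduction of the ghost-free word $W_0$ with $n$ $\mathsf e$-steps. Replay it with $\to_\mu$. At each stage, the original word is recovered by deleting the factors $\mu\,@(V)\,[z]$. These factors start with a value, so they never separate the two letters of a redex. The replay produces a word with at least $n$ occurrences of $\mu$. That word reduces to $W^\circ$, and occurrences of $\mu$ are never lost. Each occurrence of $\mu$ in $W^\circ$ is the head of a subtraction of $s^\circ$, so $n\le|s^\circ|$. ∎

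**Proof of Theorem 5.1.** Apply Lemma B.1 for the orders $r,r-1,\dots,1$, each time with $\sigma$ empty and $M=1$. The result has size at most $2_r(|s|)$, and all its cuts have order 0. A value of type $X$ is a variable, so each further memory step removes one cut and keeps the size. We reach a cut-free term of size at most $2_r(|s|)$, and Lemma B.2 applies. ∎

**Proof of Theorem 5.2.** Let $A_0=X$ and $A_{i+1}=A_i\Rightarrow A_i$, so that $\mathrm{ord}(A_i)=i$. Define
$$\mathsf{sq}(f)=\lambda a.[f\rhd a\,|\,b][f\rhd b\,|\,b']b'\qquad\qquad\mathsf{two}=\lambda f.\mathsf{sq}(f).$$
Take variables $g_i,h_i:A_i$ and $f_j:A_r$, where $f_0$ is $g_r$ and $h_r$ is $f_n$. Let
$$\begin{aligned}p={}&[\![\mathsf{two}\to g_2]\!]\cdots[\![\mathsf{two}\to g_r]\!]\\&[\![\mathsf{sq}(f_0)\to f_1]\!]\cdots[\![\mathsf{sq}(f_{n-1})\to f_n]\!]\\&[h_r\rhd g_{r-1}\,|\,h_{r-1}]\cdots[h_1\rhd g_0\,|\,h_0]\,h_0\end{aligned}$$
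and $s=[\![\lambda a.a\to g_1]\!]p$. Then $g_0{:}X\vdash s:X$ with cuts of order at most $r$, and $|s|=7n+10r-4$.

Interpret $X$ as $\mathbb N$ and implications as function spaces, reading cuts and subtractions as local definitions. Reduction preserves this interpretation. In $p$, let $g_1$ be the successor and $g_0$ be zero. Then $h_r$ is the $2^n$-th iterate of $g_r$. For $i\ge2$, if $h_i$ is the $N$-th iterate of $g_i$, then $h_{i-1}$ is the $2^N$-th iterate of $g_{i-1}$. So $p$ denotes $2_r(n)$.

By Point 1, $p$ reduces to a cut-free $p'$ with $g_1{:}A_1,\,g_0{:}X\vdash p':X$. By induction on its typing, such a term contains no abstraction, and all its subtractions have head $g_1$. Each subtraction raises by at most one the largest number computed so far. So $p'$ has at least $2_r(n)$ subtractions.

Finally, $s\leadsto^*[\![\lambda a.a\to g_1]\!]p'$. Firing this cut turns each subtraction into two cuts and leaves no abstraction. Every later step removes exactly one cut, so $\ell_{\max}(s)\ge2_r(n)$. ∎
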